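# Geometric quantization on contact manifolds and their fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact connected Lie group act on a prequantized symplectic manifold whose end is the cone over a compact contact manifold. The moment map need not be proper, so the multiplicities of the quantization may be infinite. We show that the Guillemin–Sternberg map is Fredholm at every weight in the moment image and that its graded index is zero. No integrability is assumed, and the level sets may be singular, also at infinity. We apply this to singular reduction in the semi-classical limit and to Hardy spaces of CR and contact manifolds.

## 1. Introduction and statement of the main results

Guillemin and Sternberg [GS1] proved that quantization commutes with reduction on compact Kähler manifolds, and conjectured an index version for symplectic manifolds. The conjecture was proved by Meinrenken [Me] and Tian–Zhang [TZ1], and at singular levels by Meinrenken–Sjamaar [MS]. It was extended to manifolds with boundary in [TZ2], and to proper moment maps by Ma–Zhang [MZ2], see also [Pa, Br]. In all these results the reduced space is compact and two integers are compared.

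For a CR manifold $X$ the multiplicities are in general infinite, and the reductions of the cone over $X$ are not compact. Hsiao, Ma and Marinescu [HMM] replaced the equality of dimensions by the Fredholm property of the restriction map. They established it for actions that are free on the zero level. An earlier microlocal treatment is [GS2], and complex manifolds with boundary are considered in [HHLS]. Hsiao, Huang, Ma and Marinescu [HHMM] then showed that the map is bijective when the reduction is embeddable of dimension at least three.

That theorem is the CR counterpart of the Kähler theorem of [GS1], and its proof rests on multiplying CR functions. Here we prove the counterpart of the symplectic conjecture, including singular levels. The equality of two integers is replaced by the vanishing of the index of a map between infinite dimensional spaces.

We now state the results. Let $G$ be a compact connected Lie group. We identify $\mathfrak g$ with $\mathfrak g^*$ by a rational invariant inner product, and fix a closed Weyl chamber $\mathfrak t_+\subset\mathfrak t$. Let $G$ act on a symplectic manifold $(M,\omega)$ of dimension $2n+2$, and on a Hermitian line bundle $(L,\nabla)$ of curvature $-i\omega$. Let $J$ be an invariant compatible almost complex structure, with metric $\omega(\cdot,J\cdot)$. The moment map is defined by $L_\xi=\nabla_{\xi_M}+i\langle\mu,\xi\rangle$, where $L_\xi$ is the action of $\xi\in\mathfrak g$ on sections. Thus
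$$\operatorname{grad}\langle\mu,\xi\rangle=-J\xi_M. \tag{1.1}$$

**Assumption 1.1.**

(i) $M$ is connected. Outside a relatively compact invariant set it equals $[1,\infty)_r\times X$, where $X$ is a compact $G$-manifold, possibly empty, with an invariant contact form $\alpha$. On this end $L$ is equivariantly trivial and $\nabla=d-ir^2\alpha/2$. Moreover $J$ is dilation invariant, preserves $\ker\alpha$, and maps $r\partial_r$ to the Reeb field $R$.

(ii) Some point of $M$ has finite stabilizer.

Condition (i) covers compact manifolds, unitary representations, cotangent bundles and completions of Liouville domains. The moment map is proper only if it has no zeros on the end.

The *quantization* $Q(M)=Q^+(M)\oplus Q^-(M)$ is the $L^2$ kernel of the Spin$^c$ Dirac operator on $\Lambda^{0,\bullet}T^*M\otimes L$, cf. [MM]. For a dominant weight $\lambda$ and a representation $E$, put $E_\lambda=(E\otimes V_\lambda^*)^G$.

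Let $\lambda\in\Delta:=\mu(M)\cap\mathfrak t_+$. As in [MS], we desingularize the reduction at $\lambda$ by a *shift* $\nu$, that is, a generic nearby point of $\Delta$ (Definition 2.3). If $\lambda=0$ is a regular value, $\nu=0$ is allowed.

Let $F$ be the orbit of $-\nu$ with its Kähler structure. Let $L_F$ be the homogeneous line bundle whose Dolbeault cohomology is $V_\lambda^*$ in degree zero. Set
$$N=M\times F,\qquad \mathcal L=L\boxtimes L_F,\qquad \Phi(x,\eta)=\mu(x)+\eta,\qquad P=\Phi^{-1}(0).$$
The reduction $M_\nu=P/G$ is a complete almost Kähler orbifold. The bundle $\mathcal L$ descends to it, with the connection given by horizontal lifts. This defines $Q(M_\nu)$.

The space $Q(M)_\lambda$ is the invariant $L^2$ kernel of the Dirac operator $D$ on $\mathcal E=\Lambda^{0,\bullet}T^*N\otimes\mathcal L$. Let $\rho$ be restriction to $P$, followed by projection to the subbundle $\mathcal E_P$ of horizontal forms. Let $h^2$ be the Jacobian of $\mathfrak g\to T_pP$. Up to a constant, multiplication by $h$ is an isometry from $L^2(P,\mathcal E_P)^G$ to the $L^2$ space of $M_\nu$. The *Guillemin–Sternberg map* is
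$$\sigma=\sigma^+\oplus\sigma^-:Q(M)_\lambda\to Q(M_\nu),\qquad \sigma s=\text{orthogonal projection of }h\rho s.$$

**Theorem 1.2** (quantization commutes with reduction). *Under Assumption 1.1, let $\lambda\in\Delta$ be a dominant weight and $\nu$ a shift of $\lambda$. Then $Q^-(M)_\lambda$ and $Q^-(M_\nu)$ are finite dimensional, $\sigma$ is bounded and Fredholm, and $\operatorname{ind}\sigma^+=\operatorname{ind}\sigma^-$. That is,*
$$\operatorname{ind}\sigma^+=\dim Q^-(M)_\lambda-\dim Q^-(M_\nu). \tag{1.2}$$

If $M_\nu$ is compact, (1.2) says that the multiplicity of $V_\lambda$ in $Q^+(M)-Q^-(M)$ is the Riemann–Roch number of $M_\nu$. This is the classical statement.

For $m\ge1$ write $M^{(m)}$ for $(M,m\omega,L^m)$, and keep $\lambda,\nu,F$ fixed.

**Theorem 1.3.** *Under the same hypotheses, for large $m$ the spaces $Q^-(M^{(m)})_\lambda$ and $Q^-(M^{(m)}_\nu)$ vanish and $\sigma$ is an isomorphism. The norms of $\sigma$ and $\sigma^{-1}$ are bounded independently of $m$.*

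For compact $M$ and a regular zero level this is due to Ma–Zhang [MZ1], who also obtain an asymptotic isometry. For scaling limits near singular points in the Kähler case, see [Ga].

We turn to the boundary. Suppose $\dim X\ge3$, and let $\mathcal H$ be a Hardy space of $X$ in the sense of Section 6. If $X$ is an embeddable strictly pseudoconvex CR manifold, one may take the CR functions of Sobolev order $1/2$. For a general contact manifold one may use a generalized Szegő projector [BG, EM]. Integration along the rays of the cone defines a map $\mathcal A_{\mathcal H}:Q^+(M)\to\mathcal H$.

**Theorem 1.4.** *The map $\mathcal A_{\mathcal H}$ is equivariant and Fredholm, and $Q^-(M)$ is finite dimensional. Let $\mathcal B$ be an equivariant parametrix of $\mathcal A_{\mathcal H}$. Let $e_\lambda$ be the multiplicity of $V_\lambda$ in $\operatorname{ind}_G\mathcal A_{\mathcal H}-Q^-(M)\in R(G)$. For $\lambda,\nu$ as in Theorem 1.2, the map $\sigma^+\mathcal B:\mathcal H_\lambda\to Q^+(M_\nu)$ is Fredholm and*
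$$\operatorname{ind}(\sigma^+\mathcal B)+\dim Q^-(M_\nu)=-e_\lambda .$$
*In particular, the left side vanishes for all but finitely many $\lambda$.*

For large $\lambda$ the space $M_\nu$ is a reduction of the cone, so it depends only on $X$. Every compact connected embeddable strictly pseudoconvex CR $G$-manifold has a filling as in Assumption 1.1(i), see Section 6. Our results do not contain those of [HMM, HHMM], which require positivity of the Levi form only near the zero level.

The proof studies a mapping cone $\mathcal F$ whose index is $\operatorname{ind}\sigma^+-\operatorname{ind}\sigma^-$. At infinity, and everywhere as $m\to\infty$, it is modelled on the mapping cones of linear actions. We show by induction on the group that these models are invertible. Hence $\mathcal F$ is Fredholm, and invertible for large $m$. Since $M$ and $M^{(m)}$ have isomorphic ends, the difference of their indices lives on a closed manifold, where the method of [TZ1] shows that it vanishes.

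Section 2 collects facts on the moment map. Section 3 treats the mapping cone and Section 4 the linear models. Theorems 1.2 and 1.3 are proved in Section 5, and Theorem 1.4 in Section 6.

**Notation.** We put $f=|\Phi|^2/2$ and $\kappa(x)=(\Phi(x))_N(x)=J\operatorname{grad}f$. At a zero $x$ of $\kappa$, the element $\beta=\Phi(x)$ acts on $\mathcal L_x$ as $L_\beta=iw$. We call $w$ the *weight* at $x$. We set $r=1$ off the end.

## 2. Preliminaries

### 2.1. Slices

Let $x\in\mu^{-1}(0)$. Let $H$ be the identity component of its stabilizer, $U=T_x(Gx)$, and $V=(U\oplus JU)^\perp$. We call $(H,V)$ the *slice* at $x$. There are finitely many slices up to conjugacy, because the end is conical.

Consider the Hamiltonian manifold
$$\mathcal M_x=G\times_H(\mathfrak h^\perp\times V),\qquad \mu[g,\gamma,z]=\operatorname{Ad}_g(\gamma+\mu_V(z)).$$
By the Marle–Guillemin–Sternberg normal form, a neighborhood of its zero section finitely covers a neighborhood of $Gx$. In particular, the slices of the $H$-manifold $V$ are slices of $M$. On $V\times F$ we put $\Phi_V(z,\eta)=\mu_V(z)+\operatorname{pr}_{\mathfrak h}\eta$ and $P_V=\Phi_V^{-1}(0)$.

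**Lemma 2.1.** *There are an invariant function $\chi:X\to[0,1]$, equal to $1$ near the zeros of $\mu$, and a vector field $\vartheta$ on the end, invariant under $G$ and dilations, such that*
$$\vartheta r=r,\qquad \vartheta\mu=2(1-\chi)\mu .$$

*Proof.* At a zero $x$ of $\mu$, the vector $\partial_r$ lies in $\ker d\mu=U\oplus V$ and is fixed by the full stabilizer. In the normal form, translation by its $V$-component is an invariant vector field that preserves $\mu$ and increases $r$ near $Gx$. Normalize these fields along a level of $r$. Patch them with $r\partial_r$ by an invariant partition of unity, and extend by dilations. ∎

### 2.2. Convexity

In this subsection $\nu\in\mathfrak t_+$ is arbitrary. On the end,
$$\langle\Phi,\mu\rangle=\tfrac12r^2\alpha(\kappa),\qquad \vartheta f=2(1-\chi)\langle\Phi,\mu\rangle .$$
Hence, for large $r$,
$$\vartheta f\ge0,\qquad \{\kappa=0\}\subset\{|\mu|\le|\nu|\}\subset\operatorname{int}\{\chi=1\}. \tag{2.1}$$
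Since $\omega(\vartheta,R)=r^2$, there is an invariant compatible $J'$ with $J'\vartheta=R$ on the end. For its metric, $\vartheta=\operatorname{grad}(r^2/2)$.

**Lemma 2.2.**

*(a) The function $f$ attains its minimum. At every other critical point its Hessian has a negative eigenvalue.*

*(b) $\Delta$ is closed and convex, and $\Delta\subset\mu(\mathcal M_x)$ for all $x\in\mu^{-1}(0)$.*

*Proof.* By (2.1), the forward trajectories of $-\operatorname{grad}f$ for $J'$ are relatively compact. Under this condition Kirwan's stratification exists [Ki, §§4, 9]. Its strata are locally closed submanifolds of even codimension, equal to the index of the Hessian on the corresponding critical set. As $N$ is connected, exactly one stratum is open, and it is dense. This proves (a).

We have $2\min f=\operatorname{dist}(\nu,\Delta)^2$, and this distance is attained for every $\nu$. So $\Delta$ is closed.

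Let $\mu(x)\in\mathfrak t_+$. By [Sj, Theorem 6.5] there is a closed convex cone $C_x$ with vertex $\mu(x)$ such that, for small invariant neighborhoods $O$ of $x$, the set $\mu(O)\cap\mathfrak t_+$ is a neighborhood of the vertex in $C_x$. If $\mu(x)=0$, then $C_x=\mu(\mathcal M_x)\cap\mathfrak t_+$.

For $\nu$ near $\mu(x)$, the point of $C_x$ nearest to $\nu$ gives a local minimum of $f$. By (a), $\operatorname{dist}(\nu,C_x)=\operatorname{dist}(\nu,\Delta)$. Thus $\Delta=C_x$ near $\mu(x)$. A closed, connected, locally convex set is convex (Tietze–Nakajima), and (b) follows. ∎

### 2.3. Shifts

The *walls* of a Hamiltonian $G$-manifold are the affine spaces $\operatorname{pr}_{\mathfrak t}\mu(x)+\mathfrak t_x^\perp\subset\mathfrak t$ with $\mathfrak t_x\ne0$. The manifolds $M$ and $\mathcal M_x$ have finitely many walls. Those of $M^{(m)}$ are obtained by dilating those of $M$ by $m$. All these walls together form a locally finite family.

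**Definition 2.3.** A *shift* of $\lambda\in\Delta$ is a rational point $\nu\in\Delta$ of the open chamber which lies on none of these walls, and satisfies $|\nu-\lambda|<\operatorname{dist}(\lambda,E)$ for every wall $E\not\ni\lambda$. If $\lambda=0$ is a regular value of $\mu$, we also allow $\nu=0$.

Shifts exist, since $\Delta$ is convex and has interior points by Assumption 1.1(ii).

**Lemma 2.4.** *Let $\nu$ be a shift of $\lambda$.*

*(a) For all $m$, zero is a regular value of $\Phi$ on $M^{(m)}\times F$.*

*(b) Let $m=1$, or let $m$ be large. At every zero of $\kappa$ with $\Phi\neq0$, either $w>0$, or $w=0$ and the Hessian of $f$ has a negative eigenvalue.*

*(c) For every slice, $0$ is a regular value of $\Phi_V$, $P_V\ne\emptyset$, and $w\ge0$ at the critical points of $|\Phi_V|^2$.*

*Proof.* If $\lambda=\nu=0$, then $w=|\beta|^2$ and all slices have trivial group. So let $\nu$ be in the open chamber.

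Consider a zero $(x,-\nu)$ of $\kappa$ on $M^{(m)}\times F$, or on the product of a model $\mathcal M_{x'}$ with $F$. Its infinitesimal stabilizer is $\mathfrak t_x$, and $\beta=\mu(x)-\nu\in\mathfrak t_x$. If $\beta=0$, then $\mathfrak t_x=0$, since $\nu$ lies on no wall. This proves (a).

If $\beta\ne0$, let $E$ be the wall of $x$ and $a=\operatorname{dist}(\lambda,E)$. Then $\beta=\operatorname{pr}_E\nu-\nu$, and
$$w=\langle\mu(x)-\lambda,\beta\rangle=\langle\operatorname{pr}_E\lambda-\lambda,\beta\rangle\ge a(a-|\nu-\lambda|)\ge0 .$$
If $m=1$ or $0\in\Delta$, then $\nu\in m\Delta$, and Lemma 2.2(a) gives (b). If $0\notin\Delta$, then $w>0$ for large $m$.

For (c), send $(z,\eta)\in V\times F$ to $([1,-\operatorname{pr}_{\mathfrak h^\perp}\eta,z],\eta)\in\mathcal M_x\times F$. This preserves stabilizers, values of the moment map, and weights. So regularity and $w\ge0$ follow from the above. Finally $P_V\neq\emptyset$ by Lemma 2.2(b). ∎

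## 3. The mapping cone of the Guillemin–Sternberg map

In this section a closed connected subgroup $K\subset G$ acts on a manifold $M$ satisfying Assumption 1.1(i), and $\Phi=\mu+\operatorname{pr}_{\mathfrak k}\eta$ on $M\times F$. We assume that $0$ is a regular value for the manifolds $M^{(m)}$ under consideration and for all slices. We shall apply the results both to the original manifold and to its slices.

### 3.1. Limits of the action

On $M^{(m)}$ we have $|\nabla\xi_M|\le C|\xi|$, uniformly in $m$. Put
$$\mathfrak m(x)=\sup_{0\ne\xi\in\mathfrak k}\frac{|\langle\mu(x),\xi\rangle|}{|\xi_M(x)|+|\xi|}.$$
This function is bounded on $P$. By (1.1), it stays bounded along a sequence if the points are moved by a bounded distance. An invariant section of $\mathcal E$ satisfies $\nabla_{\xi_N}s=-i\langle\mu,\xi\rangle s+O(|\xi||s|)$. Therefore
$$\mathfrak m(x)\,\|s\|_{L^2(B(x,1))}\le C\|s\|_{H^1(B(x,1))}. \tag{3.1}$$

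**Lemma 3.1.** *Let $x_j\in M^{(m_j)}$, with $\sqrt{m_j}\,r(x_j)\to\infty$ and $\mathfrak m(x_j)$ bounded. After passing to a subsequence, and moving $x_j$ by $K$ and by a bounded distance, the following holds.*

*The $x_j$ are zeros of $\mu$ with the same slice $(H,V)$. In normal coordinates at $x_j$, the data $(N,\mathcal E,P)$ converge smoothly on compact sets to those of*
$$N_\infty=(U\oplus JU)\times V\times F,\qquad P_\infty=U\times P_V .$$
*The orbit foliation of $P$ converges to the product of $U$ with the $H$-orbits. Limits of invariant sections are invariant under $H$ and under the lifted translations by $U$.*

*Proof.* Near $x_j$, the geometry is that of a fixed compact part of $M$, magnified by $\sqrt{m_j}\,r(x_j)$. So it converges to flat space with its standard line bundle, and the second derivatives of $\xi_M$ are $o(|\xi|)$.

On a compact part of any Riemannian $K$-manifold,
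$$|\xi_M(x)|\ge c\min(1,d(x))|\xi|\qquad\text{for }\xi\perp\mathfrak k_x, \tag{3.2}$$
where $d(x)$ is the distance to the points with stabilizer of larger dimension. To see this, use the slice theorem to reduce to an orthogonal representation. Split off the vectors fixed by the identity component. Then use homogeneity, and induction on the dimension for the unit sphere.

Among all subsequences and bounded displacements, choose one for which $\dim\mathfrak k_{x_j}$ is constant and maximal. After conjugation, the stabilizers have a common identity component $H$. By maximality $d(x_j)\to\infty$ in the magnified metric.

Choose a basis $\xi_{j,a}$ of $\mathfrak h^\perp\subset\mathfrak k$ whose vector fields are orthonormal at $x_j$. By (3.2), $\xi_{j,a}\to0$. Along a subsequence, these fields therefore converge to constant orthonormal fields, with no component along $F$. Since $\mathfrak m(x_j)$ is bounded, the functions $\langle\Phi,\xi_{j,a}\rangle$ converge to affine functions with orthonormal gradients.

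The restriction $\mu|_{\mathfrak h}$ takes finitely many values on $M^H$ and vanishes on the end. On $M^{(m)}$ these values are multiplied by $m$. Since $\mu(x_j)|_{\mathfrak h}$ is bounded, it is zero for large $j$. On the component of $M^H$ through $x_j$, the map $\mu$ thus takes values in $(\mathfrak h^\perp)^H$. By (1.1), its normalized components converge there to a surjective affine map. So we can move $x_j$ within $M^H$, by a bounded distance, to a zero of $\mu$.

Now $\Phi|_{\mathfrak h}$ and the functions $\langle\Phi,\xi_{j,a}\rangle$ converge to a system of defining equations of $P_\infty$. This system is regular by hypothesis. The corresponding vector fields and Lie derivatives converge to those of $\mathfrak h$ and $U$. ∎

Applied to sequences in $P$, the lemma shows that $P$ and its orbit foliation have uniformly bounded local geometry, and that $|\xi_N|\ge c|\xi|$ on $P$.

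### 3.2. The Fredholm property

From now on all operators act on invariant sections. Let $D_P$ be the Dirac operator of $P/K$, transported to $L^2(P,\mathcal E_P)^K$ by $h$. The field $-2\operatorname{grad}\log h$ is the mean curvature of the orbits, so $D_P$ also converges in Lemma 3.1. Both $D$ and $D_P$ are self-adjoint, by completeness.

Fix an even function $\varphi$ with $\varphi(0)=1$ and $\widehat\varphi\in C_c^\infty(-1,1)$. By finite propagation speed and elliptic estimates, $\rho_\varphi=\rho\,\varphi(D)$ has a uniformly bounded smooth kernel supported within distance $1$ of the diagonal. This kernel converges in Lemma 3.1. Thus $\rho_\varphi$ is bounded on $L^2$, uniformly in $m$, and it equals $\rho$ on $\ker D$. Define
$$\mathcal F(s,u)=(D^+s,\ \rho_\varphi s+D_P^-u).$$

**Lemma 3.2.** *If $\mathcal F$ is Fredholm, then $D$ and $D_P$ have closed range and finite dimensional odd kernels, $\sigma$ is Fredholm, and*
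$$\operatorname{ind}\mathcal F=\operatorname{ind}\sigma^+-\operatorname{ind}\sigma^-.$$
*Moreover, $\mathcal F$ is invertible if and only if both ranges are closed, both odd kernels vanish, and $\sigma$ is bijective. In this case $\|\sigma^{-1}\|\le C\|\mathcal F^{-1}\|$.*

*Proof.* If $\mathcal F$ is Fredholm, the range of $D^+$ has finite codimension. Restricting $\mathcal F$ to $s=0$ shows that $D_P^-$ has closed range and finite dimensional kernel. Eliminate the invertible parts of $D^+$ and $D_P^-$. What remains is the sum of $\sigma^+$ and the zero map $\ker D_P^-\to\ker D^-$. For the last estimate, given $s\in\ker D^+$, choose $u$ so that $\rho s+D_P^-u\in\ker D_P^+$. ∎

Call a slice $(H,V)$ *good* if the operator $\mathcal F$ of the $H$-manifold $V$ is invertible. The next proof is an instance of the method of limit operators [RRS].

**Theorem 3.3.** *If the slices at all zeros of $\mu$ on the end are good, then $\mathcal F$ is Fredholm. If all slices are good, then for large $m$ the operator $\mathcal F$ of $M^{(m)}$ has a uniformly bounded inverse.*

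*Proof.* Consider a model $N_\infty$ with good slice. On $U$-invariant sections, the Dirac operator of $U\oplus JU$ is a supersymmetric harmonic oscillator in $y\in JU$. It has discrete spectrum, and its kernel is spanned by the even, $H$-invariant section $e^{-|y|^2/2}$. By Lemma 3.2, the limit operator $\mathcal F_\infty$ is invertible on invariant sections that are $L^2$ modulo $U$.

Conjugation by $\exp(\delta\sqrt{1+|y|^2+|z|^2})$, $z\in V$, changes $\mathcal F_\infty$ by an operator of norm $O(\delta)$. There are finitely many models. So we can fix $\delta>0$ such that no $\mathcal F_\infty$ or $\mathcal F_\infty^*$ annihilates a non-zero invariant $v$ with $e^{-\delta\operatorname{dist}(0,\cdot)}v\in L^2$.

For a pair $v=(s,u)$ put $\|v\|_x=\|e^{-\delta\operatorname{dist}(x,\cdot)}v\|$. We claim that for each $\varepsilon>0$ there is $C$ such that
$$\|v\|^2_{L^2(B(x,1))}\le\varepsilon\|v\|_x^2+C\|\mathcal Fv\|_x^2\qquad\text{if }\sqrt m\,r(x)\ge C. \tag{3.3}$$
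Here $m$ is fixed under the first hypothesis and arbitrary under the second.

Otherwise there are $m_j,x_j,v_j$ with $\sqrt{m_j}\,r(x_j)\to\infty$, for which the left side equals $1$, $\|v_j\|_{x_j}$ is bounded, and $\|\mathcal Fv_j\|_{x_j}\to0$. The $v_j$ are locally bounded in $H^1$ by elliptic estimates; on $P$, the derivatives along orbits are controlled by invariance. Either $B(x_j,1)$ meets $P$ or (3.1) applies, so $\mathfrak m(x_j)$ is bounded. Lemma 3.1 and Rellich's theorem give a non-zero invariant solution of $\mathcal F_\infty v=0$ with the growth just excluded. This proves (3.3). The same argument applies to $\mathcal F^*$.

Integrate (3.3) over $x\in N$. The volume growth is polynomial, uniformly in $m$, so for small $\varepsilon$
$$\|v\|^2\le C\|\mathcal Fv\|^2+C\|v\|^2_{L^2(\{\sqrt m\,r\le C\})},$$
and likewise for $\mathcal F^*$. The last set is compact, and it is empty for large $m$. ∎

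## 4. Quantization commutes with reduction for linear actions

**Theorem 4.1.** *If $\nu$ is a shift of $\lambda$, then every slice is good.*

*Proof.* We treat all pairs $(H,V)$ that become slices after adding a trivial summand. This class is closed under taking slices, and Lemma 2.4(c) holds for it. Let $Z=P_V/H$. It is a complete Kähler orbifold with a holomorphic line bundle $\mathcal L_Z$, and its Dirac operator is $\sqrt2(\bar\partial+\bar\partial^*)$. Scalar multiplication on $V$ gives a circle action on all the data.

*Step 1. Sheaf cohomology.* By the Kempf–Ness theorem, $Z$ is the GIT quotient of $V\times F$ for the rational polarization $\nu$. It is projective over $\operatorname{Spec}\mathbb C[V]^H$.

We use Teleman's theorem ([Te, §2]; see also [HL, Theorem 3.29]) in the following form. Let a reductive group act on a smooth polarized variety, projective over an affine variety, with non-empty semistable locus. Consider an equivariant line bundle whose weight on each unstable stratum is zero or has the sign of the weight of the polarization. Then restriction to the semistable locus is an isomorphism on equivariant coherent cohomology.

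The unstable strata correspond to the non-zero critical sets of $|\Phi_V|^2$. There the polarization has weight $|\beta|^2$, and $\mathcal L$ has weight $w\ge0$. Hence the algebraic cohomology of $\mathcal L_Z$ is $(\mathbb C[V]\otimes V_\lambda^*)^H$, in degree zero.

By relative GAGA and Cartan's Theorem B, the Dolbeault cohomology of $\mathcal L_Z$ vanishes in positive degrees. Moreover, every holomorphic section of pure circle weight is the restriction of a polynomial.

*Step 2. $L^2$ harmonic forms of positive degree vanish.* Let $\tau=|z|^2/2$. This is an exhaustion of $Z$, and $\zeta=J\operatorname{grad}\tau$ generates the circle action.

On $P_V$ we have $|\langle iz,\xi_N\rangle|=2|\langle\mu_V(z),\xi\rangle|\le C|\xi_N|$. So the vertical part of $iz$ and the normal part of $z$ are bounded. Together with Lemma 3.1, this shows that $\operatorname{Hess}\tau$ and the curvatures of $Z$ and $\mathcal L_Z$ are bounded, and that $|\zeta|^2=2\tau+O(1)$.

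Fix a circle weight. Forms of this weight satisfy $\nabla_\zeta u=-i\tau u+O(|u|)$. With $\mathbf n=\operatorname{grad}\tau/|\zeta|$, outside a compact set,
$$\nabla_{\mathbf n}u=2\nabla_{\mathbf n^{0,1}}u-\tau|\zeta|^{-1}u+O(|u|).$$
Let $\psi$ be a convex non-decreasing function, and use the weight $e^{-\psi(\tau)}$ in all norms. If $u$ has compact support far out, integration of $\operatorname{div}(|u|^2e^{-\psi(\tau)}\mathbf n)$ gives
$$\int\big(|\zeta|(1+\psi')-C\big)|u|^2e^{-\psi}\le C\|\nabla^{0,1}u\|\,\|u\| .$$
Since $\psi''\ge0$, the Bochner–Kodaira formula gives
$$\|\nabla^{0,1}u\|^2\le\|\bar\partial u\|^2+\|\bar\partial^*u\|^2+C\int(1+\psi')|u|^2e^{-\psi}.$$
As $|\zeta|\to\infty$, a cut-off and completeness yield
$$\|u\|^2\le C\big(\|\bar\partial u\|^2+\|\bar\partial^*u\|^2+\|u\|^2_{L^2(\{\tau\le C\})}\big), \tag{4.1}$$
with $C$ independent of $\psi$.

We now vary the weight, as in [Hö]. Let $\phi$ be an $L^2$ harmonic form of positive degree and pure circle weight. By Step 1, $\phi=\bar\partial u$ for a smooth $u$ of the same circle weight. Choose $\psi_j$ vanishing on $(-\infty,j]$ such that $u\in L^2(e^{-\psi_j})$. Let $u_j$ be the solution of least norm in that space. It is orthogonal to the closed forms, so $\bar\partial^*u_j=0$.

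Suppose that $\|u_j\|\to\infty$. By (4.1) and Rellich's theorem, a subsequence of $u_j/\|u_j\|$ converges locally to a closed form $\theta\ne0$ in the unweighted $L^2$ space. Then $e^{-\psi_j/2}u_j/\|u_j\|\to\theta$ weakly and $e^{-\psi_j/2}\theta\to\theta$ strongly. Orthogonality of $u_j$ to $\theta$ gives $\theta=0$, a contradiction.

So a subsequence of the $u_j$ is bounded, and its weak limit is an $L^2$ primitive of $\phi$. Hence $\phi=0$.

*Step 3. Closed range.* By Steps 1 and 2, $Q(Z)$ consists of holomorphic sections, and $\sigma$ has dense range. It is injective, because an invariant holomorphic section vanishing on $P_V$ vanishes on the non-empty open set $H^{\mathbb C}P_V$. The operator $D$ has closed range and no odd kernel. By Lemma 3.2, it remains to prove that $\mathcal F$ is Fredholm.

We use induction on $\dim H$. If $H$ is trivial, $\sigma$ is the identity and the pair is good. In general write $V=V^H\oplus V'$. Non-zero points of $V'$ have stabilizers of smaller dimension, so the slices on the end of $V'$ are good. By Theorem 3.3 the operator $\mathcal F$ of $V'$ is Fredholm, hence $(H,V')$ is good. Adding $V^H$ preserves closed range and tensors both kernels with the Fock space of $V^H$. So $(H,V)$ is good. ∎

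## 5. Proof of Theorems 1.2 and 1.3

Theorem 1.3 and the Fredholm assertions of Theorem 1.2 follow from Lemma 3.2 and Theorems 3.3 and 4.1. It remains to show that $\operatorname{ind}\mathcal F=0$ for $m=1$.

### 5.1. Localization on a closed manifold

The next result is proved by the method of Tian–Zhang [TZ1] and Bismut–Lebeau [BL]. We give the argument because our manifolds are only locally almost complex.

Let $N$ be a closed Riemannian $G$-manifold, with a graded equivariant Clifford module $\mathcal E$ and an equivariant map $\Phi:N\to\mathfrak g$. Assume that each zero of $\kappa$ has an invariant neighborhood with

- an invariant orthogonal almost complex structure $J$ for which $\Phi$ satisfies (1.1);
- an equivariant isomorphism of Clifford modules $\mathcal E\cong\Lambda^{0,\bullet}\otimes\mathcal L$, which preserves or reverses the grading.

Assume that $0$ is a regular value and that the alternative of Lemma 2.4(b) holds. Along $P=\Phi^{-1}(0)$, let $\mathcal E_P$ be the common kernel of the maps $c(y)+ic(Jy)$, for $y$ normal to $P$. This is the bundle of horizontal forms. It is globally defined, since (1.1) determines $Jy$.

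**Theorem 5.1.** *The number $\delta(N)=(\operatorname{ind}D^+)^G-\operatorname{ind}D_P^+$ is zero.*

*Proof.* Put $D_T=D-iTc(\kappa)$. The Lichnerowicz formula for the connection $\nabla-iT\kappa^\flat$ gives, for invariant $s$,
$$\|D_Ts\|^2=\|\nabla s\|^2+T^2\big\||\kappa|s\big\|^2+T(qs,s)+O(\|s\|^2). \tag{5.1}$$
Here $q=-ic(d\kappa^\flat)+2i\sum_a\Phi_a(\nabla_{(\xi_a)_N}-L_{\xi_a})$ is a smooth endomorphism, and $(\xi_a)$ is an orthonormal basis of $\mathfrak g$.

At a zero $x$ of $\kappa$ we have $\nabla\kappa=JB$, where
$$B=\operatorname{Hess}f=B_1+B_2,\qquad B_1=\sum_a d\Phi_a\otimes d\Phi_a\ge0,\qquad B_2=\operatorname{Hess}\langle\Phi,\beta\rangle .$$
The map $B_2$ commutes with $J$. Write $A^c=(A-JAJ)/2$, and let $\Gamma(A^c)$ be the induced derivation of $\Lambda^{0,\bullet}$. The two terms of $q(x)$ are $-\operatorname{tr}B+4\Gamma(B^c)$ and $2w-2\Gamma(B_2)$, with real traces. Hence
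$$q(x)=2w-\operatorname{tr}B+2\Gamma(B^c)+2\Gamma(B_1^c). \tag{5.2}$$

The eigenvalues of $2\Gamma(B^c)$ are traces of $B$ on complex subspaces. They are therefore at least $-\operatorname{tr}B_-$, where $B_-\ge0$ is the negative part of $B$. So
$$\operatorname{tr}|B|+q(x)\ge2w+\operatorname{tr}B_-,$$
which is positive if $x\notin P$.

For any vector field $v$ with $|v|\le|\kappa|$, integration by parts gives
$$\|\nabla s\|^2+T^2\big\||\kappa|s\big\|^2\ge T\int(\operatorname{div}v)|s|^2 .$$
Near $x$ take $v=O\operatorname{grad}f$, where $O$ is orthogonal and $OB=|B|$ at $x$. Then $\operatorname{div}v(x)=\operatorname{tr}|B|$. Thus the right side of (5.1) is at least $cT\|s\|^2$ for large $T$ and $s$ supported near $x\notin P$. The same holds trivially where $\kappa\ne0$.

Near $P$ use normal coordinates $y$. Then $\kappa=JBy+O(|y|^2)$, and $B=B_1$ is positive on the normal bundle. By (5.2), the fiberwise oscillator $-\Delta_y+T^2|By|^2+Tq|_P$ has kernel $e^{-T\langle By,y\rangle/2}\mathcal E_P$ and spectral gap at least $cT$. On a tube of radius $a$, freezing coefficients in the normal part of (5.1) costs
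$$O(a)\int\big(|\partial_ys|^2+T^2|y|^2|s|^2+T|s|^2\big),$$
which is absorbed for small $a$.

Let $I_T$ extend a section of $\mathcal E_P$ by normal parallel transport and multiply it by this Gaussian, cut off in the tube and normalized so that $I_T$ is an isometry. A fixed partition of unity now gives, for large $T$,
$$\|D_Ts\|^2+T\|I_T^*s\|^2\ge cT\|s\|^2 . \tag{5.3}$$
The leading normal term of $D_TI_Tu$ is $-T(c(By)+ic(JBy))I_Tu$, which vanishes. The other terms of $(D_TI_T-I_TD_P)u$ are bounded by the Gaussian times $C\big((1+T|y|^2)|u|+|y||\nabla u|\big)$. Thus
$$\|(D_TI_T-I_TD_P)u\|\le C\big(\|u\|+T^{-1/2}\|D_Pu\|\big). \tag{5.4}$$

Reverse the grading of $\mathcal E_P$, and consider the odd self-adjoint operator
$$\mathbb D(s,u)=\big(D_Ts+\sqrt T I_Tu,\ \sqrt TI_T^*s-D_Pu\big).$$
Its graded index is $\delta(N)$. We have
$$\|\mathbb D(s,u)\|^2=\|D_Ts\|^2+T\|I_T^*s\|^2+\|D_Pu\|^2+T\|u\|^2+2\sqrt T\operatorname{Re}\big((D_TI_T-I_TD_P)u,s\big).$$
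By (5.3) and (5.4), $\mathbb D$ is invertible for large $T$. ∎

### 5.2. Comparison of $L$ with its high powers

Fix $m$ so large that Lemma 2.4(b) holds and the operator $\mathcal F_m$ of $M^{(m)}$ is invertible. The substitution $r\mapsto\sqrt m\,r$ identifies the end of $M^{(m)}$ with that of $M$, together with all the data. Cut both products with $F$ along a common level $r=r_0$, large enough for (2.1). Call the compact pieces $W_1$ and $W_m$.

Cut off the terms $\rho_\varphi$ so that they are supported far beyond $r_0$. This is a compact perturbation. Afterwards the indices are unchanged by deformations of the Dirac operators near $r_0$, and we make two such deformations.

First deform $J$ to the structure $J'$ of Section 2.2 near $r_0$. The flow of $\vartheta$ defines a collar with coordinate $t$. The field $\partial_t$ is normal to $\{t=0\}$ and has constant length there.

Next replace the metric, $J'$, the connection of $L$ and $\Phi$ at time $t$ by their values at time $t'(t)$. Here $t'=0$ near $0$, and $t'=t$ near the ends of the collar. The data are now products near $t=0$.

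By (2.1), $\Phi$ was independent of $t$ near the zeros of $\kappa$. So the second deformation preserves these zeros, the function $f$ near them, and the identity (1.1) near them. It also leaves $P$ unchanged.

Let $\overline W$ be a copy of $W_m$ with reversed grading. Form the closed manifolds
$$\widehat W_1=W_1\cup\overline W,\qquad \widehat W_m=W_m\cup\overline W .$$
The Clifford modules are glued by Clifford multiplication with the unit normal, composed with the grading operator. Along $P$ the normal is horizontal, so this gluing respects $\mathcal E_P$. Both manifolds satisfy the hypotheses of Theorem 5.1.

The disjoint unions $(M\times F)\sqcup\widehat W_m$ and $(M^{(m)}\times F)\sqcup\widehat W_1$ are made of the same four pieces. We use the usual proof of the relative index theorem [GL, Bu]. Rotate the two copies of the collar into each other, by an angle increasing from $0$ to $\pi/2$. This defines an equivariant unitary map between the spaces of sections, and likewise on the zero levels. It intertwines the operators up to compactly supported terms of order zero. Hence
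$$\operatorname{ind}\mathcal F_1+\delta(\widehat W_m)=\operatorname{ind}\mathcal F_m+\delta(\widehat W_1).$$
All terms except the first are zero. By Lemma 3.2, Theorem 1.2 follows. ∎

## 6. Hardy spaces of CR and contact manifolds

Let $\mathcal S$ be the Folland–Stein space of $L^2$ functions on $X$ whose derivatives along $\ker\alpha$ are in $L^2$. It embeds in $H^{1/2}(X)$. Call a sequence $f_j$ *almost CR* if $f_j\to0$ weakly in $\mathcal S$ and $\bar\partial_bf_j\to0$ in $L^2$.

A *Hardy space* is a closed invariant subspace $\mathcal H\subset\mathcal S$ such that a weakly null sequence is almost CR exactly when its distance to $\mathcal H$ tends to zero. By the Heisenberg parametrix for the Kohn Laplacian [BGr, EM], the range in $\mathcal S$ of an invariant generalized Szegő projector has this property. So does $\mathcal S\cap\ker\bar\partial_b$ on an embeddable strictly pseudoconvex CR manifold.

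If such a CR manifold is connected, it has a filling as in Assumption 1.1(i). Take an equivariant resolution of its normal Stein filling, and an invariant exceptional divisor $E$ with $-E$ relatively ample. Give $\mathcal O(-E)$ an invariant metric that is positive along $E$ and trivial near $X$. Multiply it by $e^{-c\phi}$, where $\phi$ is an invariant strictly plurisubharmonic defining function of the Stein filling and $c$ is large. Then attach the cone.

Let $\chi(r)$ vanish for $r\le1$ and equal $1$ for $r\ge2$. For a section $s$ with degree zero component $s_0$, put
$$u=r^{n+1/2}s_0\in L^2(dr\,dv_X),\qquad \mathcal As=\int\chi(r)\,u(r,\cdot)\,\frac{dr}r .$$
We define $\mathcal A_{\mathcal H}$ as $\mathcal A$ followed by the orthogonal projection $\mathcal S\to\mathcal H$.

*Proof of Theorem 1.4.* The operator $\Theta=-iR$ is self-adjoint on $L^2(X)$. Put $|f|_\Theta^2=((1+|\Theta|)f,f)\le C\|f\|^2_{\mathcal S}$. Integration by parts gives, with $c>0$,
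$$\|\partial_bf\|^2-\|\bar\partial_bf\|^2=c(\Theta f,f)+O(\|f\|\|f\|_{\mathcal S}). \tag{6.1}$$
So an almost CR sequence with $|f_j|_\Theta\to0$ tends to zero in $\mathcal S$. The Reeb flow preserves $\ker\alpha$. Hence every vector field $Y$ tangent to $\ker\alpha$ satisfies
$$\|[Y,e^{it\Theta}]f\|\le C|t|e^{C|t|}\|f\|_{\mathcal S}. \tag{6.2}$$

Now let $D$ be the Dirac operator of $M$, on all sections. The Lichnerowicz formula reads
$$\|Ds\|^2=2\|\nabla^{0,1}s\|^2+2(\deg s,s)+O\Big(\int r^{-1}(|s|^2+|\nabla s|^2)\Big). \tag{6.3}$$
Thus $D^-$ is bounded below at infinity, so $D$ has closed range and $Q^-(M)$ is finite dimensional. For a weakly null sequence $s_j\in Q^+(M)$, (6.3) also shows that $s_j-s_{j,0}$ and $\nabla^{0,1}s_{j,0}$ tend to zero in $L^2$. By elliptic estimates and interpolation they do so in every $H^k$.

*Step 1. Boundedness.* Put $y=r/2-\Theta/r=i\nabla_{R/r}$. The radial part of $\nabla^{0,1}$ is a multiple of $\partial_r+y$. For each spectral value $\theta\in\mathbb R$ of $\Theta$,
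$$\int_1^\infty\frac{1+(1+|\theta|)r^{-2}}{1+y^2}\,dr\le C .$$
The spectral theorem and the Cauchy–Schwarz inequality give
$$\Big\|\int\chi v\,dr\Big\|+\Big|\int\chi v\,\frac{dr}r\Big|_\Theta\le C(\|v\|+\|yv\|). \tag{6.4}$$
Apply this to $v=u$ and to $v=r^{-1}Yu$. It follows that $\mathcal A:Q^+(M)\to\mathcal S$ is bounded and maps weakly null sequences to almost CR sequences. So $\mathcal A-\mathcal A_{\mathcal H}$ is compact.

*Step 2. Kernel and range.* We claim that for large $r_0$, all $\theta$, and all scalar $u\in C_c^\infty(r_0,\infty)$,
$$\|u\|^2\le C\|(\partial_r+y)u\|^2+C(1+|\theta|)\Big|\int u\,\frac{dr}r\Big|^2. \tag{6.5}$$
Since $\partial_ry=1-y/r$, we have
$$\|(\partial_r+y)u\|^2=\|u'\|^2+\int(y^2-1+y/r)|u|^2 .$$
If (6.5) failed along a normalized sequence with $r_0,C\to\infty$, then $\|u'\|$ and $\|yu\|$ would be bounded. This forces $\theta\to+\infty$. After translation by $\sqrt{2\theta}$, a subsequence would converge to a non-zero solution of $u'+tu=0$ with zero integral. This is impossible.

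By (6.5), $\|s_j\|\le C|\mathcal As_j|_\Theta+o(1)$ for weakly null $s_j\in Q^+(M)$. So $\mathcal A_{\mathcal H}$ has finite dimensional kernel and closed range.

*Step 3. Cokernel.* Suppose that $f_j\in\mathcal H$ is an infinite orthonormal sequence orthogonal to the range. It is almost CR, and $f_j\to0$ in $L^2$. Put
$$b(t)=(2\pi)^{-1/2}e^{-t^2/2},\qquad \psi(t)=\int_t^\infty b .$$
By (6.2) and Fourier inversion, $[Y,\psi(\Theta/k)]:\mathcal S\to L^2$ has norm $O(1/k)$. Apply (6.1) to $\psi(\Theta/k)f_j$, and let first $j$ and then $k$ tend to infinity. This shows that the negative spectral part of $f_j$ tends to zero in $|\cdot|_\Theta$. So there are $r_j\to\infty$ such that the spectral part of $f_j$ in $\{\Theta\le r_j^3\}$ tends to zero in that norm.

Define
$$u_j=\chi(r/r_j)\,r\,b(y)f_j,\qquad s_j'=r^{-n-1/2}u_j .$$
By the spectral theorem, $u_j$ is bounded and $\|(\partial_r+y)u_j\|=O(1/r_j)$. For horizontal derivatives we use
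$$\int_1^\infty\|b(y)g\|^2dr\le C\|g\|^2,\qquad \|[Y,b(y)]f\|\le Cr^{-1}\|f\|_{\mathcal S},$$
where the second bound follows from (6.2). They give $r^{-1}\bar\partial_bu_j\to0$. Hence $Ds_j'\to0$.

Since $D$ has closed range, the projection $s_j$ of $s'_j$ to $Q^+(M)$ satisfies $s_j-s_j'\to0$ in $H^1$. The integrals $\int\chi(r/r_j)b(y)\,dr$ are bounded, and they tend to $1$ uniformly for $\theta\ge r_j^3$. With (6.4) this gives $|\mathcal As_j-f_j|_\Theta\to0$. This difference is almost CR, so it tends to zero in $\mathcal S$. That contradicts the choice of $f_j$.

Thus $\mathcal A_{\mathcal H}$ is Fredholm. The index formula follows from (1.2) and the additivity of the index. ∎
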